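\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\om}{\omega}
\newcommand{\gm}{\gamma}
\newcommand{\lx}{\Lambda_{\xi}}

\begin{document}

\title[A short proof for linear chains]{A short proof that spatial action minimizers are planar linear chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G.~Yu proved that in the spatial $N$-body problem with equal masses, every action minimizer under dihedral symmetry and a family of topological constraints is a collision-free planar linear chain. We give a short, self-contained proof. It needs neither Marchal's lemma, nor asymptotic estimates at a collision, nor blow-up. One variational inequality rules out all collisions except those of a body with its mirror image, and these are removed by truncating a Levi-Civita coordinate.

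The same argument yields Yu's theorem on chains with an extra symmetry, and his description of the possible collisions of minimizers in a rotating frame.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A periodic motion of $N$ equal masses along one closed curve, with equal time lags, is called a \emph{simple choreography}. After Chenciner and Montgomery \cite{CM00} established the Figure-Eight, Sim\'o found many others numerically (\cite{Si00}, \cite{CGMS02}). Among them are the \emph{linear chains}, whose curve is a row of loops strung along an axis of symmetry. Yu \cite{Y17} proved their existence by minimizing the action in the plane under symmetric, topological and monotone constraints. In \cite{Y21} he dropped the monotone constraints and let the bodies move in space. He showed that every minimizer is still collision-free, planar and strictly monotone along its axis. This is the theorem we reprove.

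The difficulty lies in the collisions, because a deformation that removes one has to respect the topological constraints. The proof in \cite{Y21} uses the theorem of Marchal and Chenciner \cite{C02} inside a fundamental time interval. Beyond that it uses Sundman's estimates, the existence of a limiting direction at a binary collision, and three deformation lemmas from \cite{Y17b}, \cite{Y17} and \cite{Y18}. The first of these lemmas, based on blow-up and a comparison with Kepler arcs, covers all limiting directions but one. The second covers the remaining direction, and the third covers degenerate minimizers. Sundman's estimates and blow-up are also the tools of the recent work of Chen and Yu \cite{CY26} on related boundary problems for the restricted $(N+1)$-body problem.

We replace all of this by two arguments, neither of which uses the equations of motion.
\begin{enumerate}
\item[(i).] Fatou's lemma, applied to variations of a monotone coordinate, shows that a body can only collide with its mirror image. Unless the coordinate is constant, it also gives a positive lower bound for its derivative, \emph{valid across collisions} (Lemma \ref{lm:vertical}).
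\item[(ii).] This bound makes a colliding pair separate at least linearly in time, transversally to the direction in which the constraint lets us open the collision. Under this condition, truncating one Levi-Civita coordinate at height $\ep$ saves much more than $\ep^2$ in the action of the pair, while the other bodies feel only $O(\ep^2)$ (Lemma \ref{lm:kepler}).
\end{enumerate}

Several ingredients come from earlier work. The monotone rearrangement of Lemma \ref{lm:straight} is Yu's \cite{Y21}; we apply it to two coordinates at once. The ideas of stretching a monotone loop along its axis and of pushing a degenerate loop in an unused direction are also his (\cite{Y17}, \cite{Y21}); for vertical second variations compare \cite{C02}. The square root map and the change of time in Lemma \ref{lm:kepler} are those of Levi-Civita \cite{LC20} and Sundman. Soave and Terracini \cite{ST13} apply them to constrained minimizers, together with obstacle problems and blow-up. Barutello, Ortega and Verzini \cite{BOV21} use them, with a normalization of the total time like ours, to rewrite the perturbed Kepler action. The new points here are the truncation estimate in (ii) and the direct derivation of (i).

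Section \ref{sec:results} states the theorems and Section \ref{sec:lemmas} proves the lemmas behind (i) and (ii). The main theorem and its version with an extra symmetry are proved in Section \ref{sec:fixed}. Section \ref{sec:rotate} treats the rotating frame.

\section{The main results} \label{sec:results}

Let $N \ge 2$ unit masses have positions $q=(q_0,\dots,q_{N-1}) \in \rr^{3N}$. Newton's equations are
\begin{equation} \label{eq:nbody}
\ddot q_m = \partial_{q_m} U(q), \qquad U(q)=\sum_{l<m}\frac{1}{|q_l-q_m|},
\end{equation}
and the action of a $2\pi$-periodic $H^1$ loop is $\A(q)=\int_0^{2\pi} \frac12|\dot q|^2+U(q)\,dt$.

Put $h=\pi/N$. A loop is \emph{$D_N$-symmetric} if
\begin{equation} \label{eq:sym}
q_m(t)=\gm(t+2mh), \quad \text{where } \gm=(x,y,z) \text{ with } x,z \text{ even and } y \text{ odd}.
\end{equation}
We identify $q$ with $\gm=q_0 \in H^1(\rr/2\pi\zz,\rr^3)$. For $1 \le k \le N-1$, the mirror images $\gm(kh)$ and $\gm(-kh)$ are occupied by two different bodies at time $kh$, so $y(kh)=0$ means a collision at that time. Given $\xi \in \{\pm1\}^{N-1}$, let $\lx$ be the weak $H^1$ closure of the set of collision-free $D_N$-symmetric loops with $\xi_k\, y(kh)>0$ for $1 \le k \le N-1$. We write $[f]$ for the mean of a periodic function $f$.

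The main theorem is the following \cite[Theorem 2.1]{Y21}. (We use the numbering of the arXiv version.)

\begin{thm} \label{thm:main}
For every $\xi$, the action $\A$ attains its minimum on the set of loops in $\lx$ with $[x]=[z]=0$. Every minimizer is a collision-free solution of \eqref{eq:nbody} with the following properties.
\begin{enumerate}
\item[(a).] Either $\dot x \equiv 0$, or $\dot x$ vanishes exactly at $0$ and $\pi$ and has opposite signs on $(0,\pi)$ and $(\pi,2\pi)$.
\item[(b).] The same alternative holds for $\dot z$.
\item[(c).] The curve $\gm$ lies in a plane that is invariant under reflection in the $xz$-plane.
\end{enumerate}
\end{thm}

When $\xi_{N-k}=(-1)^N\xi_k$ for all $k$, one can enlarge the symmetry group to $D_N\times\zz_2$ by requiring
\begin{equation} \label{eq:extra}
\gm(\pi-t)=\big(x(t),\,(-1)^N y(t),\,-z(t)\big).
\end{equation}
The next statement is \cite[Theorem 2.2]{Y21}.

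\begin{thm} \label{thm:extra}
For such $\xi$, Theorem \ref{thm:main} remains true if only loops satisfying \eqref{eq:extra} are admitted. In this case every minimizer has $x \equiv 0$.
\end{thm}

Finally write $\zeta=x+\ii y$, and let $e^{\ii\om t}$ act on $\rr^3$ by $(\zeta,z)\mapsto(e^{\ii\om t}\zeta,z)$. The action in the frame rotating with angular velocity $\om$ is $\A_\om(q)=\A(e^{\ii\om t}q)$. The following result \cite[Theorems 2.3 and 2.5]{Y21} describes the minimizers that lead from one chain at $\om=0$ to another at $\om=N$.

\begin{thm} \label{thm:rotate}
Let $\om\in(0,N]$. Consider $\A_\om$ on the loops in $\lx$ with $[z]=0$, and also $[x]=0$ if $\om=N$. A minimizer exists if $\om\notin\{1,\dots,N-1\}$. For every $\om\in(0,N]$, any minimizer $q$ has the following properties.
\begin{enumerate}
\item[(a).] If $\om=N$, then $q$ is collision-free. Up to a translation along the $x$-axis, $e^{\ii Nt}q$ is one of the minimizers of Theorem \ref{thm:main} for the signs $\xi^*_k=(-1)^k\xi_k$.
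\item[(b).] All collision moments belong to $h\zz$, and $e^{\ii\om t}q$ solves \eqref{eq:nbody} away from the collision moments.
\item[(c).] If $q$ has a collision, then $z\equiv0$. Bodies $l$ and $m$ can collide at time $nh$ only if $l+m+n\equiv0 \pmod N$. In particular all collisions are binary.
\end{enumerate}
\end{thm}

\begin{rem}
The translation in (a) is needed, since adding a real multiple of $e^{-\ii Nt}$ to $\zeta$ preserves $\A_N$ and all the constraints. We do not revisit the complementary results of \cite{Y21} on rotating frames: existence at integer $\om$, block-regularization, the extra symmetry, and rotating polygons.
\end{rem}

\section{Technical lemmas} \label{sec:lemmas}

We allow any $\om\in\rr$, since this costs nothing; Theorem \ref{thm:main} needs only $\om=0$. We first express the action through $\gm$. For $1\le j\le N-1$ set
$$ D_jf(t)=f(t+jh)-f(t-jh). $$
By \eqref{eq:sym},
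\begin{equation} \label{eq:diff}
q_m(t)-q_l(t)=D_{m-l}\gm\big(t+(l+m)h\big), \qquad l<m,
\end{equation}
and the functions $|D_j\gm|$, $|\dot\zeta+\ii\om\zeta|$ and $|\dot z|$ are even. Hence
\begin{equation} \label{eq:action}
\frac1N\A_\om(\gm)=\int_0^\pi |\dot\zeta+\ii\om\zeta|^2+\dot z^2+\sum_{j=1}^{N-1}\frac1{|D_j\gm|}\,dt.
\end{equation}
Collisions correspond to zeros of the $D_j\gm$ in $[0,\pi]$. A zero at $0$ or $\pi$ occurs exactly when $y(kh)=0$ for some $1\le k\le N-1$.

For an even $2\pi$-periodic $f\in H^1$ and $t\in(0,\pi)$,
\begin{equation} \label{eq:interval}
D_jf(t)=\int_{I_j(t)}\dot f, \qquad I_j(t)=\{s:\ |s-t|<jh<s+t<2\pi-jh\}.
\end{equation}
Indeed, $I_j(t)$ is the non-empty open subinterval of $(0,\pi)$ with endpoints $|t-jh|$ and $\min\{t+jh,\,2\pi-t-jh\}$. Note that $s\in I_j(t)$ if and only if $t\in I_j(s)$. Note also that $D_j\cos t=-2\sin t\,\sin jh$ has no zero in $(0,\pi)$.

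From now on, a \emph{minimizer} is a minimizer of $\A_\om$ on all of $\lx$. The first lemma collects routine facts.

\begin{lm} \label{lm:basic}
\begin{enumerate}
\item[(a).] $\lx$ consists of the $D_N$-symmetric loops with $\xi_k\,y(kh)\ge0$ for all $k$.
\item[(b).] Imposing $[x]=0$ or $[z]=0$, or both, does not change the infimum of $\A_\om$ on $\lx$. This infimum is finite, and it is attained if $\om=0$ or $\om\notin\zz$.
\item[(c).] If $q$ is a minimizer, $e^{\ii\om t}q$ solves \eqref{eq:nbody} away from the collision moments.
\end{enumerate}
\end{lm}

\begin{proof}
(a). The inequalities define a weakly closed set, in which the smooth loops with strict inequalities are dense. Add $(\alpha\cos t,0,\beta\cos t)$ to such a loop. The result is collision-free unless $(\alpha,\beta)$ lies on one of the smooth curves $(D_jx,D_jz)/(2\sin t\sin jh)$, $t\in(0,\pi)$. These curves have measure zero, so $(\alpha,\beta)$ can be chosen off them and arbitrarily small.

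(b). Subtracting the mean from $x$ or $z$ preserves $\lx$ and does not increase \eqref{eq:action}. Collision-free loops have finite action. If $\om=0$ or $\om\notin\zz$, Fourier expansion shows that the kinetic term controls the $H^1$ norm of loops with mean zero. A minimizing sequence of such loops has a subsequence converging weakly and uniformly, and by Fatou's lemma the limit is a minimizer.

(c). This is the principle of symmetric criticality \cite{Pa79}. Take a smooth variation of $q$ supported away from the collision moments, and average it over $D_N$. This does not change the first variation of $\A_\om$. The average vanishes at every time $kh$ with $y(kh)=0$, $1\le k\le N-1$, so its small multiples of either sign are admissible. Hence the first variation is zero.
\end{proof}

The next lemma uses only variations in the direction $\e_3$ of the $z$-axis.

\begin{lm} \label{lm:vertical}
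Let $\gm$ be a minimizer with $z$ non-decreasing on $[0,\pi]$.
\begin{enumerate}
\item[(a).] If $z$ is constant, no $D_j\gm$ has a zero in $(0,\pi)$.
\item[(b).] Otherwise there is a continuous function $g>0$ on $(0,\pi)$ with $\dot z\ge g$ a.e.
\end{enumerate}
\end{lm}

\begin{proof}
Let $r_j=|D_j\gm|$, which is positive a.e. For even $\varphi\in H^1$ and $\ep>0$, comparing $\gm$ with $\gm+\ep\varphi\,\e_3$ gives
\begin{equation} \label{eq:var}
\sum_j\int_0^\pi \frac1{r_j}-\frac1{\sqrt{r_j^2+2\ep D_jz\,D_j\varphi+\ep^2(D_j\varphi)^2}}\,dt
\le\int_0^\pi 2\ep\dot z\dot\varphi+\ep^2\dot\varphi^2\,dt.
\end{equation}
In both cases below $D_jz\,D_j\varphi\ge0$. The integrands on the left are then non-negative, and Fatou's lemma applies as $\ep\to0$.

(a). Take $\varphi=\cos t$ and divide by $\ep^2$. We obtain
$$ \int_0^\pi\frac{\sin^2t}{r_j^3}\,dt<\infty. $$
If $r_j(t_0)=0$ with $t_0\in(0,\pi)$, then $r_j(t)\le C|t-t_0|^{1/2}$ because $\gm\in H^1$, and the integral diverges.

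(b). Let $\dot\varphi$ be any bounded non-negative function on $(0,\pi)$. By \eqref{eq:interval}, $D_jz\ge0$ and $D_j\varphi\ge0$. Divide \eqref{eq:var} by $\ep$ and keep only the term $j=1$. With $M=\max r_1$, Fatou's lemma and Fubini's theorem give
$$ \int_0^\pi\dot z\dot\varphi\ \ge\ \frac1{2M^3}\int_0^\pi D_1z\,D_1\varphi=\int_0^\pi g\dot\varphi,
\qquad g(s):=\frac1{2M^3}\int_{I_1(s)}D_1z. $$
So $\dot z\ge g$ a.e., and $g$ is continuous and non-negative.

Suppose $g(s)=0$, and pick $t\in I_1(s)$. Then $D_1z(t)=0$, so $z$ is constant on the neighborhood $I_1(t)$ of $s$, and $g$ vanishes there. Thus the zero set of $g$ is open and closed in $(0,\pi)$, and $z$ is locally constant on it. As $z$ is not constant, this set is empty.
\end{proof}

The last lemma concerns the action of the relative position $p$ of two unit masses,
$$ \K(p)=\int_0^L\frac14|\dot p|^2+\frac1{|p|}\,dt. $$
The path $p$ is not assumed to solve any equation.

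\begin{lm} \label{lm:kepler}
Let $\e$ be a unit vector and $c>0$. Suppose $p\in H^1([0,L],\rr^3)$ satisfies
$$ p(0)=0, \qquad \K(p)<\infty, \qquad \operatorname{dist}(p(t),\rr\e)\ge ct \ \text{ on } [0,L]. $$
Then for small $\ep>0$ there are paths $p_\ep\in H^1([0,L],\rr^3)$ with $p_\ep(0)=\ep^2\e$ and $p_\ep(L)=p(L)$ such that, as $\ep\to0$,
\begin{enumerate}
\item[(a).] $\ep^{-2}\big(\K(p)-\K(p_\ep)\big)\to+\infty$;
\item[(b).] $p_\ep\to p$ uniformly and $\|p_\ep-p\|_{L^1}=O(\ep^2)$.
\end{enumerate}
\end{lm}

\begin{proof}
Define Levi-Civita coordinates $a,b\ge0$ by
$$ (a+\ii b)^2=p\cdot\e+\ii\operatorname{dist}(p,\rr\e). $$
They are continuous, vanish at $0$, and are positive and locally $H^1$ on $(0,L]$. With $r=|p|=a^2+b^2$, we have
\begin{equation} \label{eq:lc}
\tfrac14|\dot p|^2\ge r(\dot a^2+\dot b^2), \qquad 2ab\ge ct.
\end{equation}
For $\ep<a(L)$, let $T$ be the first time at which $a=\ep$. Then $cT\le2\ep\, b(T)$, so
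\begin{equation} \label{eq:T}
T=O(\ep), \qquad \dl:=\int_0^T\frac{dt}r\to0, \qquad \int_0^Tr\dot a^2\,dt\ge\frac{\ep^2}\dl,
\end{equation}
the last by the Cauchy--Schwarz inequality.

We replace $a$ by $\ep$ on $[0,T]$. Let $\nu$ be the unit vector along the component of $p(T)$ orthogonal to $\e$, and define a continuous path $P$ by
$$ P=(\ep^2-b^2)\,\e+2\ep b\,\nu \ \text{ on } [0,T], \qquad P=p \ \text{ on } [T,L]. $$
Write $R=|P|$. On $[0,T]$,
$$ R=\ep^2+b^2\in[r,\,r+\ep^2], \qquad \tfrac14|\dot P|^2=R\,\dot b^2, \qquad |P-p|\le\ep^2+4\ep b. $$
Next we change time, setting
$$ p_\ep(\sigma(t))=P(t), \qquad \sigma(t)=\frac1\lambda\int_0^t\frac Rr, \qquad \lambda=\frac1L\int_0^L\frac Rr. $$
The map $\sigma$ is a homeomorphism of $[0,L]$, of class $C^1$ with $\dot\sigma>0$ on $(0,L]$. The function $E(t)=\int_0^t(R/r-1)$ takes values in $[0,\ep^2\dl]$. Since $\lambda=1+E(L)/L$ and $\lambda(\sigma(t)-t)=E(t)-tE(L)/L$, we get
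\begin{equation} \label{eq:time}
1\le\lambda\le1+\ep^2\dl/L, \qquad |\sigma(t)-t|\le\ep^2\dl.
\end{equation}

(a). Changing variables and using \eqref{eq:lc}, \eqref{eq:T} and \eqref{eq:time},
\begin{align*}
\K(p_\ep)=\int_0^L\frac{|\dot P|^2}{4\dot\sigma}+\frac{\dot\sigma}R\,dt
&=\lambda\int_0^Tr\dot b^2\,dt+\lambda\int_T^L\frac14|\dot p|^2\,dt+\frac1\lambda\int_0^L\frac{dt}r\\
&\le\lambda\Big(\K(p)-\frac{\ep^2}\dl\Big)\le\K(p)-\ep^2\Big(\frac1\dl-\frac{\dl\,\K(p)}L\Big).
\end{align*}
This shows that $p_\ep\in H^1$, and it proves (a) because $\dl\to0$.

(b). For $s=\sigma(t)$, \eqref{eq:time} gives
$$ |p_\ep(s)-p(s)|\le|P(t)-p(t)|+\int_{[0,L]\cap[s-\ep^2\dl,\,s+\ep^2\dl]}|\dot p|. $$
The first term is $O(\ep)$, and it vanishes unless $s\le T+\ep^2\dl=O(\ep)$. The second tends to zero uniformly, and its integral over $s$ is at most $2\ep^2\dl\,\|\dot p\|_{L^1}$.
\end{proof}

\section{Minimizers are planar linear chains} \label{sec:fixed}

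We first exclude collisions for monotone minimizers, and then show that all minimizers are monotone.

\begin{lm} \label{lm:free}
Let $\gm$ be a minimizer with $z$ non-decreasing and non-constant on $[0,\pi]$. Then $\gm$ is collision-free and smooth, and $\dot z>0$ on $(0,\pi)$.
\end{lm}

\begin{proof}
By Lemma \ref{lm:vertical}(b), $z$ is strictly increasing on $[0,\pi]$, so $D_jz>0$ on $(0,\pi)$. A collision therefore means that $y(kh)=0$ for some $1\le k\le N-1$. Assume this, and consider the $N$ paths
$$ Q_n(t)=e^{\ii\om t}\gm(t+nh), \qquad t\in[0,h], \quad -N<n\le N, \quad n\equiv k \pmod 2. $$
Up to labels and a fixed rotation, they are the motions of the bodies during $[kh,(k+1)h]$, seen in the non-rotating frame. Along any $D_N$-symmetric loop the Lagrangian is an even $2h$-periodic function of time, so
\begin{equation} \label{eq:domain}
\frac1{2N}\A_\om(\gm)=\int_0^h\frac12\sum_n|\dot Q_n|^2+U(Q)\,dt.
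\end{equation}

Put $L=h/3$ and $p=Q_k-Q_{-k}$ on $[0,L]$. Then $p(0)=0$, and the third coordinate of $p(t)$ is
$$ z(kh+t)-z(kh-t)\ge2t\min_{[kh-L,\,kh+L]}g. $$
So Lemma \ref{lm:kepler} applies with $\e=(0,\xi_k,0)$. On $[0,L]$, replace $Q_{\pm k}$ by $Q_{\pm k}\pm\frac12(p_\ep-p)$. This changes $\gm$ on the two intervals $[\pm kh,\pm kh+L]$, and we extend the change to $[\mp kh-L,\mp kh]$ by the symmetry \eqref{eq:sym}. The new values $\gm(\pm kh)\pm\frac12\ep^2\e$ are mirror images, so the pieces fit together. The new loop has $\xi_k\,y(kh)=\ep^2/2$ and the other constraints are untouched, so it lies in $\lx$.

The midpoint of the pair has not moved. Hence its kinetic energy and mutual potential change \eqref{eq:domain} by exactly $\K(p_\ep)-\K(p)$. During $[0,L]$ the height of $Q_n$ is of the form $z(s)$, with $s\in[0,\pi]$ within $L$ of $|n|h$. Since $z$ is strictly increasing, the other bodies stay at a positive distance from the pair. Their interaction with it is thus Lipschitz in $p$ near the given path, and by Lemma \ref{lm:kepler}(b) its integral changes by $O(\ep^2)$. All remaining terms are unchanged. By Lemma \ref{lm:kepler}(a) the action decreases for small $\ep$, a contradiction.

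So $\gm$ is collision-free. It is smooth by Lemma \ref{lm:basic}(c), and then $\dot z\ge g>0$ everywhere on $(0,\pi)$.
\end{proof}

\begin{lm} \label{lm:straight}
Let $\gm$ be a minimizer. Put $w=(x,z)$ if $\om=0$, and $w=z$ otherwise. Let $\ell$ be the even $2\pi$-periodic function with $\ell(t)=\int_{\pi/2}^t|\dot w|$ on $[0,\pi]$, and set
$$ \tilde\gm=(0,y,\ell) \ \text{ if } \om=0, \qquad \tilde\gm=(x,y,\ell) \ \text{ otherwise}. $$
Then $\tilde\gm$ is a minimizer, and $w=w(\pi/2)+\ell u$ for a constant unit vector $u$.
\end{lm}

\begin{proof}
The loop $\tilde\gm$ lies in $\lx$ and has the same kinetic term as $\gm$. By \eqref{eq:interval},
$$ |D_jw(t)|=\Big|\int_{I_j(t)}\dot w\,\Big|\le\int_{I_j(t)}|\dot w|=D_j\ell(t), \qquad t\in(0,\pi). $$
So $\tilde\gm$ is a minimizer too, and equality holds for almost every $t$, hence for all $t$ by continuity. If $\ell$ is constant, so is $w$. If not, $|\dot w|>0$ a.e., by Lemma \ref{lm:vertical}(b) applied to $\tilde\gm$. Equality in the triangle inequality then makes $\dot w/|\dot w|$ a.e.\ constant on each $I_1(t)$. These open intervals cover the connected set $(0,\pi)$, so $\dot w=\dot\ell u$ with a single $u$.
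\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lm:basic}(b) the minimum is attained, and any loop $\gm$ attaining it minimizes $\A$ on all of $\lx$. By Lemma \ref{lm:straight}, $\gm$ is obtained from the minimizer $\tilde\gm=(0,y,\ell)$ by a rotation about the $y$-axis and a translation parallel to the $xz$-plane. This gives (c).

Since $y$ is odd about both $0$ and $\pi$,
$$ \int_0^\pi D_1y=\int_{\pi-h}^{\pi+h}y-\int_{-h}^hy=0. $$
So $D_1y$ has a zero in $(0,\pi)$. If $\ell$ were constant, this would be a zero of $D_1\tilde\gm$, contrary to Lemma \ref{lm:vertical}(a). Hence Lemma \ref{lm:free} applies to $\tilde\gm$. It shows that $\gm$ is collision-free, and therefore solves \eqref{eq:nbody}, and that $\dot\ell>0$ on $(0,\pi)$. As $\dot\ell$ is continuous, odd and $2\pi$-periodic, (a) and (b) follow from $(\dot x,\dot z)=\dot\ell u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extra}]
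Condition \eqref{eq:extra} describes the fixed points of a linear involution that preserves $\A$ and $\lx$, and it implies $[z]=0$. It is satisfied by collision-free loops in $\lx$ of the form $(0,y,\cos t)$. So Lemma \ref{lm:basic}(b) and (c) carry over, with an additional average over the involution. We check that the other comparison loops can be chosen to satisfy \eqref{eq:extra}.

This is automatic for $\tilde\gm$ in Lemma \ref{lm:straight}, and for $\varphi=\cos t$ in Lemma \ref{lm:vertical}(a). In Lemma \ref{lm:vertical}(b), take $\varphi(\pi/2)=0$ and $\dot\varphi$ symmetric about $\pi/2$. Such test functions suffice, because $\dot z-g$ is symmetric about $\pi/2$ as well.

Lemma \ref{lm:free} is needed only for $\tilde\gm$, which lies in the $yz$-plane. If $k\ne N/2$, we make the deformation near $kh$ together with its image under the involution near $(N-k)h$. The two have disjoint supports, and each lowers the action by the same estimate. If $k=N/2$, then for loops in the $yz$-plane condition \eqref{eq:extra} near $kh$ reads $Q_{-k}=-Q_k$. The deformation preserves this relation, and by construction $p_\ep$ stays in the $yz$-plane.

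The proof of Theorem \ref{thm:main} now applies. Finally $x(0)=x(\pi)$ by \eqref{eq:extra}, so property (a) forces $x\equiv[x]=0$.
\end{proof}

\section{Minimizers in a rotating frame} \label{sec:rotate}

\begin{proof}[Proof of Theorem \ref{thm:rotate}]
By Lemma \ref{lm:basic}(b), the minimizers in the statement minimize $\A_\om$ on all of $\lx$, and they exist if $\om\notin\zz$.

(a). Since $e^{\ii Nkh}=(-1)^k$, multiplication by $e^{\ii Nt}$ is a bijection from $\lx$ to $\Lambda_{\xi^*}$ that carries $\A_N$ to $\A$. So existence for $\om=N$ and property (a) follow from Theorem \ref{thm:main} and Lemma \ref{lm:basic}(b).

(b) and (c). The equations hold away from collision moments by Lemma \ref{lm:basic}(c). By Lemma \ref{lm:straight}, $z$ is monotone on $[0,\pi]$, and after a reflection we may take it non-decreasing. If $q$ has a collision, Lemma \ref{lm:free} shows that $z\equiv[z]=0$. By Lemma \ref{lm:vertical}(a), the $D_j\gm$ can then vanish only on $\pi\zz$. In view of \eqref{eq:diff}, a collision of bodies $l$ and $m$ at time $t$ requires $t+(l+m)h\in Nh\zz$. This means $t=nh$ with $l+m+n\equiv0\pmod N$, so at any moment each body has at most one possible partner.
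\end{proof}

\end{document}
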